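# Rogue wave patterns of arbitrary shape and prescribed blow-up sets in the nonlocal nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known rogue wave patterns of the nonlocal nonlinear Schrödinger (NLS) equation follow the simple roots of two Adler–Moser polynomials at two separated scales. We show that every finite shape occurs. Any mirror-symmetric arrangement of rogue wave profiles, with arbitrary orders and internal parameters, appears after dilation inside one rational solution. Moreover, every finite set in the $(x,t)$-plane, symmetric or not, is exactly the blow-up set of a rational rogue wave on each sufficiently large plane-wave background. The order of this wave is bounded in terms of the number of points alone. Both results rest on the existence of Adler–Moser polynomials whose multiple roots have prescribed positions and multiplicities and can be deformed independently.

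## I. Introduction

Rational solutions of the focusing NLS equation, beginning with the Peregrine wave [1], are the standard models of rogue waves. Their higher-order members [2] contain free parameters, and for large parameters they break up into geometric patterns. Yang and Yang explained these patterns through the roots of Yablonskii–Vorob'ev polynomials [3] and of Adler–Moser polynomials [4].

Multiple roots were treated later. Lin and Ling [5] studied Adler–Moser polynomials with one multiple root, and fourth-order ones with two triple roots. They found that small corrections to the large parameters keep a lower-order rogue wave intact at such a root. For general corrections, a nonzero multiple root produces a triangular cluster [6]. Recent work has added further families of polynomials [7,8].

This paper concerns the nonlocal NLS equation of Ablowitz and Musslimani [9],
$$
\mathrm iu_t(x,t)=u_{xx}(x,t)+2u^2(x,t)\,\overline{u(-x,t)}. \tag{1}
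$$
Its rational solutions were derived in [10,11], and many of them blow up. Zhang and Wu [12] described their patterns for two large parameters. Wang, Qin, Mu, Zhen and Qiao [13] allowed two sets of large parameters with separated scales. Assuming that the two associated Adler–Moser polynomials have only simple roots, they found one first-order wave for each root. This gives heart, oval and fan shapes.

These works start from the parameters and compute the pattern. We ask which patterns are possible. We determine the local shapes without assuming simple roots or separated scales, and we show that these shapes can be placed in any mirror-symmetric arrangement. We then obtain an exact result: the blow-up set can be any finite set.

The last statement is an analogue of Merle's theorem for the mass-critical NLS equation [14], with the blow-up times also prescribed. Blow-up of solitons of (1), and continuation past it, were studied in [15,16]. To our knowledge, solutions of (1) with an arbitrarily prescribed finite blow-up set have not been constructed before.

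Section II recalls the rational solutions and the Adler–Moser polynomials. Section III states the results. Section IV gives an example and compares the results with known patterns. Section V contains the proofs, and Section VI concludes.

## II. Preliminaries

We identify $(x,t)$ with $z=x-2\mathrm it$. The mirror image $(-x,t)$ is $z'=-\bar z$.

Vectors $y=(y_1,y_3,y_5,\dots)$ have odd indices, and $y_\nu$ has *weight* $\nu$. The unit vectors are $e_\nu$, and $\mathbb C^K$ is the span of $e_1,e_3,\dots,e_{2K-1}$. We write
$$
y(k)=\sum_\nu y_\nu k^\nu,\qquad A\circ y=(A^\nu y_\nu)_\nu,\qquad T_K=\frac{K(K+1)}2 .
$$

Define the Schur polynomials by $e^{y(k)}=\sum_iS_i(y)k^i$. Let $[i_1,\dots,i_n]$ be the Wronskian of $S_{i_1},\dots,S_{i_n}$ with respect to $y_1$, and put
$$
\Theta_N(y)=[1,3,\dots,2N-1].
$$
Thus $\Theta_0=1$, $\Theta_1=y_1$ and $\Theta_2=y_1^3/3-y_3$. The polynomial $\Theta_N$ involves only $y_1,\dots,y_{2N-1}$ and is homogeneous of weight $T_N$.

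Call a finite set $I$ of nonnegative integers *closed* if $i\in I$ and $i\ge2$ imply $i-2\in I$. For a closed set,
$$
[I]=\pm\Theta_K\quad\text{for some }K. \tag{2}
$$
Indeed, if $0\in I$, we may delete it and lower the other indices by one. This preserves closedness and, up to sign, the Wronskian. A closed set without $0$ has the form $\{1,3,\dots,2K-1\}$.

### A. Rogue waves of the nonlocal NLS equation

The following solutions are those of [11], in the parametrization of [12,13].

**Lemma 1.** *Let $I=\{1,3,\dots,2N_1-1\}\cup\{0,2,\dots,2N_2-2\}$. Define $J$ likewise from $M_1,M_2$, where $N_1+N_2=M_1+M_2$. Let $m^{(n)}_{ij}$ be the coefficient of $\lambda^i\mu^j$ in*
$$
\frac{e^{x\sinh\lambda-\mathrm it\sinh2\lambda+n\lambda+a(\lambda)}\;e^{x\sinh\mu+\mathrm it\sinh2\mu-n\mu+b(\mu)}}{1-\tanh(\lambda/2)\tanh(\mu/2)},
$$
*and put $\sigma_n=\det(m^{(n)}_{ij})_{i\in I,j\in J}$. Then*
$$
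\sigma_1\sigma_{-1}=\sigma_0^2+\sigma_0\sigma_{0,xx}-\sigma_{0,x}^2 . \tag{3}
$$
*If all $a_\nu,b_\nu$ are imaginary, then $u=e^{-2\mathrm it}\sigma_1/\sigma_0$ solves (1).*

The solution has *type* $(N,M)$ if $[I]=\pm\Theta_N$ and $[J]=\pm\Theta_M$. These integers are $\delta_N,\delta_M$ in [13], and every type occurs.

Put $k=2\tanh(\lambda/2)$. Let $\xi(z)$, $\omega$, $\alpha$ and $\bar\beta$ be the vectors of Taylor coefficients in $k$ of
$$
x\sinh\lambda-\mathrm it\sinh2\lambda,\qquad \lambda,\qquad a(\lambda),\qquad b(\lambda),
$$
respectively. We keep only the finitely many coordinates that matter. The vector $\xi(z)$ is real-linear in $z$, and
$$
\xi_1=z,\quad \xi_3=\frac z2-\frac{\bar z}4,\quad \xi(z')=-\overline{\xi(z)},\quad \omega_1=1,\quad\omega_3=\frac1{12}.
$$
Imaginary $a,b$ correspond exactly to imaginary $\alpha,\beta$.

Give the polynomials in $y$ the Hermitian product in which monomials are orthogonal and
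$$
\langle y^\gamma,y^\gamma\rangle=\prod_\nu\frac{\gamma_\nu!}{(\nu4^\nu)^{\gamma_\nu}}.
$$
The Laplace expansion used in [2,11] then takes a compact form.

**Lemma 2.** *Up to a nonzero constant independent of $n$,*
$$
\sigma_n(z)=\big\langle\Theta_N(\alpha+\xi(z)+n\omega+y),\ \Theta_M(\beta+\xi(z)-n\omega+y)\big\rangle. \tag{4}
$$

*Proof.* The substitution $\lambda\mapsto k$ is odd and tangent to the identity, and $I,J$ are closed. Expanding in the new variables therefore amounts to unitriangular row and column operations. The entries become
$$
\sum_v4^{-v}S_{i-v}(\eta^+)\overline{S_{j-v}(\eta^-)},\qquad \eta^+=\alpha+\xi+n\omega,\quad \eta^-=\beta+\xi-n\omega.
$$
By the Cauchy–Binet and Jacobi–Trudi formulas, the determinant is a constant times
$$
\sum_\pi4^{-|\pi|}\,s_{\delta/\pi}(\eta^+)\,\overline{s_{\tilde\delta/\pi}(\eta^-)}.
$$
Here $\pi$ runs over partitions, and $\delta,\tilde\delta$ are the staircases with $s_\delta=\Theta_N$ and $s_{\tilde\delta}=\Theta_M$. Now use $s_\delta(\eta+y)=\sum_\pi s_{\delta/\pi}(\eta)s_\pi(y)$ and the orthonormality of Schur functions for the Hall product [17, Ch. I]. ∎

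For arbitrary complex $\alpha,\beta$, we call $U=\sigma_1/\sigma_0$ a *profile* of type $(N,M)$. The profile of type $(0,0)$ is the background $U=1$.

The leading term of $\sigma_n$ is a nonzero multiple of $z^{T_N}\bar z^{T_M}$, independent of $n$. Hence $U\to1$ as $|z|\to\infty$. For $N=M$ and imaginary $\alpha,\beta$, formula (4) also gives
$$
\sigma_n(z')=\overline{\sigma_{-n}(z)}. \tag{5}
$$

### B. Adler–Moser polynomials and their multiple roots

Up to normalization, the Adler–Moser polynomials [18] are $\zeta\mapsto\Theta_N(\kappa+\zeta e_1)$. Parts (a) and (b) below are known; see [19,6].

**Lemma 3.**

*(a) If a finite-dimensional space of entire functions of $\zeta$ is invariant under $\partial_\zeta^2$, its Wronskian vanishes at each point to an order of the form $T_K$.*

*(b) For every $\eta$ there are $K\ge0$ and $c\ne0$ such that $\Theta_N(\eta+y)=c\,\Theta_K(y)+(\text{terms of higher weight})$. In particular, $\Theta_N(\eta+\zeta e_1)$ vanishes at $\zeta=0$ to order $T_K$.*

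*(c) Let $F=c\,\Theta_K+(\text{terms of higher weight})$ with $c\neq0$. If $0\ne h\in\mathbb C^K$, the directional derivative $\partial_hF(\zeta e_1)$ vanishes at $\zeta=0$ to order less than $T_K$.*

*Proof.* The vanishing orders at a given point of the nonzero elements of an invariant space form a closed set $I$. The order of the Wronskian is the weight of $[I]$, so (2) gives (a).

For (b), take the span of $S_i(\eta+\zeta e_1)$, $i=1,3,\dots,2N-1$, and choose a basis with distinct vanishing orders at $0$. Since $S_i(\eta+y)=\sum_lS_{i-l}(\eta)S_l(y)$, the same row operations show that the lowest-weight part of $\Theta_N(\eta+y)$ is a nonzero multiple of $[I]$.

For (c), let $\nu\le2K-1$ be odd. The derivative $\partial_{y_\nu}\Theta_K$ is a nonempty sum of Wronskians in which one index $i\geq\nu$ is replaced by $i-\nu$. Reordering the indices gives the same sign $(-1)^{(\nu-1)/2}$ in every term, and a Wronskian of monomials with increasing exponents has a positive coefficient. Hence $\partial_{y_\nu}F(\zeta e_1)$ has order exactly $T_K-\nu$. These orders are distinct, which proves (c). ∎

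A *root datum* is a list $(\zeta_j,K_j)_{j=1}^m$ of distinct complex numbers $\zeta_j$ and integers $K_j\ge0$. It is *symmetric* if there is an involution $j\mapsto j'$ with $\zeta_{j'}=-\bar\zeta_j$ and $K_{j'}=K_j$.

An entire function $F(y)$ *realizes the datum nondegenerately* if the following two conditions hold.

- $F(\zeta e_1)$ vanishes to order exactly $T_{K_j}$ at each $\zeta_j$.
- There is a space $E$ of vectors, of dimension $\sum_jK_j$, such that for each nonzero $h\in E$ the function $\partial_hF(\zeta e_1)$ vanishes to order less than $T_{K_j}$ at some $\zeta_j$.

## III. Rogue wave patterns with prescribed positions

The first result says that triangularity is the only restriction on the multiple roots.

**Theorem 1.** *Every root datum is realized nondegenerately by some $\Theta_N(\kappa+y)$ for which all other roots of $\Theta_N(\kappa+\zeta e_1)$ are simple. For a symmetric datum, one can take $\kappa$ imaginary and $E=\bar E$.*

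Consider a sequence of solutions and a sequence of points $z_r$. A profile is their *local limit* if, after multiplication by constants independent of $n$, the polynomials $\sigma_n(z_r+z)$ converge coefficientwise to those of the profile.

**Theorem 2.**

*(a) Any sequence of solutions of type $(N,M)$, observed at any points $z_r$, has a subsequence whose local limit is a profile of type $(K,L)$ with $K\le N$ and $L\le M$.*

*Suppose also that $\alpha=A\circ(\kappa+o(1))$, $A\to\infty$ and $z_r/A\to\zeta_0$. Then $T_K$ is at most the multiplicity of $\zeta_0$ as a root of $\Theta_N(\kappa+\zeta e_1)$, and $K=0$ if $\zeta_0=\infty$. The same holds for $\beta$ and $L$, with an unrelated scale.*

*(b) Conversely, let $\zeta_1,\dots,\zeta_m$ be distinct, with $\zeta_{j'}=-\bar\zeta_j$. Attach to each $\zeta_j$ any profile $U_j$, with type $(K_j,L_j)$ and parameters $\alpha_j,\beta_j$, subject only to*
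$$
(K_{j'},L_{j'},\alpha_{j'},\beta_{j'})=(K_j,L_j,-\bar\alpha_j,-\bar\beta_j).
$$
*Then for all large $A$ there is a solution $u=e^{-2\mathrm it}U$ of (1), of a type independent of $A$, with the following properties.*

- *Near each prescribed point,*
$$
U(A\zeta_j+z)=U_j(z)+O(A^{-1}), \tag{6}
$$
*uniformly on compact sets where the denominator of $U_j$ does not vanish.*
- *At points whose distance from all the $A\zeta_j$ tends to infinity, every local limit has $K,L\le1$.*

Part (a) is a consequence of a known compactness property. It shows that the list of profiles in part (b) is complete.

The *blow-up set* of $u$ consists of the points near which $u$ is unbounded. For a set $\Sigma$, let $\Sigma'$ be its mirror image.

**Theorem 3.** *For every $m$ there are constants $R_m$ and $N_m$ with the following property. Let $\Sigma$ be a nonempty set of at most $m$ points such that distinct points of $\Sigma\cup\Sigma'$ are at least $R_m$ apart. Then (1) has a rational solution of type $(N,N)$, with $N\le N_m$, which is real analytic outside $\Sigma\cup\Sigma'$ and whose blow-up set is exactly $\Sigma$.*

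*Let $(x_0,t_0)\in\Sigma$. As $t\to t_0$, the supremum of $|u(x,t)|$ over $x$ near $x_0$ is comparable to $|t-t_0|^{-2}$ if $(-x_0,t_0)\in\Sigma$, and to $|t-t_0|^{-1}$ otherwise.*

If $u$ solves (1), so does $\rho\,u(\rho x,\rho^2t)$. Applying Theorem 3 to the set $\{(\rho x,\rho^2t):(x,t)\in\Sigma\}$ removes the separation hypothesis.

**Corollary.** *Let $\Sigma$ be any set of $m\geq1$ points. For every sufficiently large $\rho$, equation (1) has a rational rogue wave on the background $\rho e^{-2\mathrm i\rho^2t}$, of type $(N,N)$ with $N\le N_m$, whose blow-up set is exactly $\Sigma$.*

## IV. An example and comparison with known patterns

### A. The elementary wave in Theorem 3

Take type $(2,2)$ with $\alpha=(p,c+d)$ and $\beta=(p,c-d)$. Put
$$
f=\frac{(z+p)^3}{3}-\frac z2+\frac{\bar z}4-c .
$$
We have $\Theta_2(\eta+y)=\Theta_2(\eta)+\eta_1^2y_1+\eta_1y_1^2+\Theta_2(y)$ and $\langle\Theta_2,\Theta_2\rangle=1/64$. Formula (4) therefore gives
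$$
\sigma_0=|f|^2+\Big(\frac{|z+p|^2}{2}+\frac18\Big)^2-|d|^2+2\mathrm i\,\mathrm{Im}(f\bar d). \tag{7}
$$
For $p=c=0$ and $|d|=1/8$, we obtain
$$
\sigma_0(0)=0,\qquad \mathrm{Re}\,\sigma_0\ge\frac{|z|^2}{8},\qquad \sigma_{\pm1}(0)=\frac1{16}\pm\frac{\mathrm{Re}\,d}{2}. \tag{8}
$$
The choice $d=\mathrm i/8$ is the solution $u_{2,0,2,0}$ of [13] with $a_1=b_1=0$ and $a_3=b_3=\mathrm i/8$. It blows up at the origin and nowhere else.

### B. Comparison with known patterns

In [13], the local shapes have type $(1,0)$, $(0,1)$ or $(1,1)$, and the last occurs only at the origin. Their positions form two complete root sets. Each set has a triangular number of points and satisfies the relations [20]
$$
\sum_{l\ne j}(\zeta_j-\zeta_l)^{-3}=0.
$$
Every nonzero root carries a singular wave.

In Theorem 2, the prescribed profiles and positions obey no relation except mirror symmetry, although auxiliary first-order waves may be present. In Theorem 3, all auxiliary waves are nonsingular, so the blow-up set contains no extra points.

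Although (1) couples $x$ to $-x$, the blow-up set need not be symmetric. For example, on a large background there is a rogue wave that is smooth for $t\ne0$, blows up at $t=0$ precisely at $x=1,2,5$, and stays bounded on the half-plane $x\le0$.

## V. Proofs of the theorems

### A. Persistence of multiple roots

A root of order $T_K$ appears to impose $T_K$ conditions. Triangularity reduces this number to $K$.

Let $g=\sum_jK_j$. Consider a family $\Phi=(\Phi_j(h,s,\zeta))_{j=1}^m$ that is holomorphic near the origin, where $h$ lies in a $g$-dimensional space and $s$ is a vector parameter. Call $\Phi$ *triangular* if each $\Phi_j(h,s,\cdot)$ vanishes at $\zeta=0$ to a triangular order, for all $h,s$. Put
$$
\mathcal J(h,s)=\big(\partial_\zeta^i\Phi_j(h,s,0)\big)_{1\le j\le m,\ 0\le i<T_{K_j}}.
$$

**Lemma 4.** *Let $\Phi^r\to\Phi$ uniformly near the origin, with all these families triangular. Suppose that $\Phi_j(0,0,\cdot)$ has order exactly $T_{K_j}$ and that $\partial_h\mathcal J(0,0)$ is injective.*

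*Then, for large $r$ and for $s$ in a fixed neighborhood of $0$, the equation $\mathcal J^r(h,s)=0$ has exactly one solution $h=H_r(s)$ in a fixed ball about $0$. The map $H_r$ is holomorphic, and $H_r(s)\to0$ as $r\to\infty$ and $s\to0$. At this solution the orders are exactly $T_{K_j}$ and $\partial_h\mathcal J^r$ is injective.*

*Proof.* Choose $g$ components of $\mathcal J$ with invertible $h$-derivative. By the implicit function theorem, the same components of $\mathcal J^r$ have a unique zero $H_r(s)$ in a small fixed ball. It depends holomorphically on $s$ and has the stated limit. We must show that the other components vanish there too.

Let $\mathcal J_*$ consist of the $g$ components with $i\in\{T_0,T_1,\dots,T_{K_j-1}\}$. For a triangular family, $\mathcal J_*=0$ is equivalent to $\mathcal J=0$. Thus $h=0$ is the only zero of $\mathcal J_*(\cdot,0)$ in the closed ball.

An isolated zero of a holomorphic map between spaces of equal dimension has positive degree. Hence $\mathcal J_*^r(\cdot,s)$ has a zero in the ball for large $r$ and small $s$. This is a zero of $\mathcal J^r$, so it equals $H_r(s)$. The last two assertions follow by continuity. ∎

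By uniqueness, $H_r$ respects any conjugation symmetry of the problem. We use this below without further comment.

### B. Proof of Theorem 1

The rotation $y\mapsto\mathrm i\circ y$ turns real vectors into imaginary ones. In the symmetric case we may therefore assume $\zeta_{j'}=\bar\zeta_j$ and seek a real $\kappa$. In the general case, the statements about reality are simply omitted. If all $K_j$ vanish, take $N=0$.

We first realize the datum by solitons, then approximate by polynomials, and finally split the unwanted multiple roots.

**Step 1: solitons.** A *soliton function* is a Wronskian in $y_1$ of functions
$$
f_a=A_ae^{y(k_a)}+B_ae^{-y(k_a)},\qquad a\in I,
$$
where $A_aB_a\ne0$ and the $k_a^2$ are distinct and nonzero. It is *real* if the set of the $f_a$ is invariant under conjugation. By Lemma 3(a), its vanishing orders in $y_1$ are triangular.

Let $I$ be a disjoint union of sets $I_j$, chosen as follows.

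- For even $K_j$, take $|I_j|=K_j$, $\phi_j=\sinh$ and $\varepsilon_j=-1$.
- For odd $K_j$, take $|I_j|=K_j+1$, $\phi_j=\cosh$ and $\varepsilon_j=1$.

Choose the $k_a$ so that
$$
s_{aj}=\operatorname{sgn}\mathrm{Re}\big(k_a(\zeta_j-\zeta_l)\big)\ne0\qquad(a\in I_l,\ j\ne l).
$$
Each $|I_j|$ is even, so we can also require the wave numbers of $I_{j'}$ to be the conjugates of those of $I_j$.

The functions $\sinh y(k)$ and $\cosh y(k)$ generate the odd and the even $S_i$, respectively. The Cauchy–Binet formula and (2) give
$$
G_j(y):=\mathrm{Wr}\big(\phi_j(y(k_a))\big)_{a\in I_j}=c_j\Theta_{K_j}(y)+(\text{higher weight}),
$$
where $c_j$ is a nonzero Vandermonde determinant.

Put $q_j(k)=\prod_{a\notin I_j}(k-s_{aj}k_a)$. For $D>0$, let $\tau_D$ be the real soliton function with
$$
f_a=q_l(-k_a)e^{\theta_a}+\varepsilon_lq_l(k_a)e^{-\theta_a},\qquad \theta_a=y(k_a)-Dk_a\zeta_l,\qquad a\in I_l .
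$$
Replace $y$ by $D\zeta_je_1+y$ and let $D\to\infty$. For $a\notin I_j$, a constant multiple of $f_a$ tends to $e^{s_{aj}y(k_a)}$. Eliminating these exponentials from the Wronskian applies $q_j(\partial_{y_1})$ to the remaining functions. For $a\in I_j$,
$$
q_j(\partial_{y_1})f_a=2q_j(k_a)q_j(-k_a)\,\phi_j(y(k_a)).
$$
Hence, for suitable constants $c_{j,D}$,
$$
c_{j,D}\,\tau_D(D\zeta_je_1+y)\longrightarrow \exp\Big(\sum_{a\notin I_j}s_{aj}y(k_a)\Big)G_j(y) \tag{9}
$$
locally uniformly.

Given vectors $h^{(j)}\in\mathbb C^{K_j}$, there is a unique $h\in\mathbb C^{|I|}$ with $h(k_a)=h^{(j)}(k_a)$ for all $j$ and all $a\in I_j$. These $h$ form a space $E=\bar E$ of dimension $g$, and $G_j(h+\zeta e_1)=G_j(h^{(j)}+\zeta e_1)$.

Put $y=h+\zeta e_1$ in (9), with $h\in E$. The limiting family satisfies the hypotheses of Lemma 4 by Lemma 3(c), because a zero-free factor only multiplies $\mathcal J$ by an invertible triangular matrix. Thus, for a fixed large $D$, a real translate $\tau$ of $\tau_D$ realizes $(D\zeta_j,K_j)$ nondegenerately.

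**Step 2: polynomial approximation.** This step is a real form of the density of polynomial loops [19]. Let $H_+$ and $H_-$ be the closed spans of the nonnegative and the negative powers of $k$ in $L^2(|k|=R)$. We use three facts from Segal and Wilson [19, §§3, 7, 8].

1. If $W$ is the graph of a compact operator $\mathsf A:H_+\to H_-$, its tau function is $\tau_W(y)=\det(1+\mathsf a^{-1}\mathsf b\mathsf A)$. Here $\mathsf a:H_+\to H_+$ and $\mathsf b:H_-\to H_+$ are blocks of multiplication by $e^{-y(k)}$, and $\mathsf b$ is of trace class.
2. Let $R>\max|k_a|$. Up to a constant and the exponential of a linear form, a soliton function equals $\tau_W$, where $W$ is the closure of the functions $k^{-|I|}Q(k)$ with $Q$ a polynomial satisfying $A_aQ(k_a)+B_aQ(-k_a)=0$ for all $a$. Multiplying $W$ by a zero-free holomorphic function $1+O(1/k)$ on $|k|\ge R$ changes $\tau_W$ by a factor of the same kind.
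3. The spaces of virtual dimension zero with $k^2W\subset W$ and $k^NH_+\subset W\subset k^{-N}H_+$ form a projective variety. Their tau functions are exactly the nonzero multiples of $\Theta_K(\kappa+y)$ with $K\le N$.

After a temporary real translation, assume $\tau(0)\ne0$. Its space $W$ is then a graph. It contains unique real Laurent polynomials $g_0=1+O(1/k)$ and $g_1=k+O(1/k)$, whose multiples by powers of $k^2$ span a dense subspace. Write
$$
(g_0,g_1)=(1,k)\,\gamma(k^{-2}).
$$
Then $\gamma(0)=1$ and $W=\gamma H_+$, where $2\times2$ matrices act on the components of $f_0(k^2)+kf_1(k^2)$.

By fact 2, we may divide $\gamma$ by $\sqrt{\det\gamma}$. It is then a real holomorphic germ with determinant one. Gaussian elimination writes it as a finite product of unipotent triangular germs. Truncating the Taylor series of their off-diagonal entries gives real polynomial matrices $\gamma_r$, of determinant one, that converge to $\gamma$ near $0$.

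Fix $R$ so large that this convergence is uniform on $|k|\geq R$ and $\|\gamma-1\|<1$ as an operator. The spaces $W_r=\gamma_rH_+$ are graphs of the operators $(\gamma_r)_{-+}(\gamma_r)_{++}^{-1}$, which converge in norm. By fact 1, $\tau_{W_r}$ converges locally uniformly to a zero-free multiple of $\tau$.

Both $\gamma_r$ and $\gamma_r^{-1}$ are polynomial, so fact 3 gives $\tau_{W_r}=c_r\Theta_{N_r}(\kappa_r+y)$ with $\kappa_r\in\mathbb C^{N_r}$. This polynomial is real. By Lemma 3(c), $\Theta_N$ is invariant under no nonzero translation in $\mathbb C^N$. Hence $\kappa_r$ is real.

Lemma 4 now gives a real Adler–Moser polynomial realizing $(D\zeta_j,K_j)$ nondegenerately. Homogeneity removes the factor $D$.

**Step 3: splitting the other roots.** We have $P(\zeta)=\Theta_N(\kappa+\zeta e_1)$, and we may take $\kappa\in\mathbb C^N$ and $E\subset\mathbb C^N$. Suppose that $P$ has a root $\zeta_*\notin\{\zeta_j\}$ of multiplicity $T\ge2$. Add $e_{2N+1}$ to $\kappa$. This leaves $P$ unchanged and ensures $\deg\kappa(k)\ge3$.

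For $\ell\ge1$, put $q=2N+2\ell+1$. Since $S_i(y+we_q)=S_i(y)+wS_{i-q}(y)$ for $i<2q$,
$$
\epsilon^\ell\Theta_{N+2\ell}(y+\epsilon^{-1}e_q)=\mathrm{Wr}\big(S_1,S_3,\dots,S_{q-2},\ S_0+\epsilon S_q,\ S_2+\epsilon S_{q+2},\dots,S_{2\ell-2}+\epsilon S_{q+2\ell-2}\big).
$$
Up to a fixed sign, this equals $\tau_\epsilon=\Theta_N+\epsilon R_q+O(\epsilon^2)$.

The term $R_q$ is obtained by raising one even index by $q$ in all possible ways. We use the boson–fermion correspondence [21, Lecture 5], in which $E_{ij}$ replaces the index $j$ by $i$ and all negative indices count as occupied. On Wronskians of size $n$, for odd $q>0$, it gives
$$
\sum_jE_{j+q,j}=qy_q,\qquad \sum_j(-1)^jE_{j+q,j}=\frac{(-1)^{n-1}}2\,[k^q]\,\Gamma(k).
$$
Here $[k^q]$ extracts a coefficient, and
$$
\Gamma(k)F(y)=e^{2y(k)}F\Big(y_1-\frac2k,\ y_3-\frac2{3k^3},\dots\Big).
$$
Negative even $j$ contribute nothing in our case, because $j+q$ is already occupied. Therefore
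$$
R_q=\frac q2\,y_q\Theta_N+\frac{(-1)^{N+1}}4\,[k^q]\,\Gamma(k)\Theta_N. \tag{10}
$$

On the line $y=\kappa+\zeta e_1$ we have $y_q=0$ and
$$
\Gamma(k)\Theta_N=e^{2\kappa(k)+2\zeta k}\,V(\zeta,k),
$$
where $V$ is a polynomial in $\zeta$ and $1/k$. Its $k^{-2}$ coefficient is $2P''(\zeta)$. Thus $\partial_\zeta^{T-2}V(\zeta_*,k)$ is not identically zero.

For a function $Q(\zeta)$, write $\mathcal JQ=(Q^{(i)}(\zeta_j))_{j,\,i<T_{K_j}}$. By nondegeneracy, there is a linear form $\chi$ such that
$$
\Lambda Q=Q^{(T-2)}(\zeta_*)-\chi(\mathcal JQ)
$$
annihilates $\partial_h\Theta_N(\kappa+\zeta e_1)$ for all $h\in E$. Then
$$
G(k):=\Lambda\big(e^{2\kappa(k)+2\zeta k}V\big)=e^{2\kappa(k)}\Big(r_*(k)e^{2\zeta_*k}+\sum_jr_j(k)e^{2\zeta_jk}\Big),
$$
where $r_*,r_j$ are Laurent polynomials and $r_*\ne0$.

Exponentials of distinct polynomials without constant term are linearly independent over the rational functions. Since $\kappa(k)$ is odd of degree at least three, $G(k)-G(-k)$ is not a Laurent polynomial. So $[k^q]G\ne0$ for infinitely many odd $q>0$. By (10), we can fix $\ell\geq1$ with $\Lambda R_q\ne0$.

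Lemma 4, with parameter $\epsilon$, gives a holomorphic $h(\epsilon)\in E$, real for real $\epsilon$, such that
$$
P_\epsilon(\zeta)=\tau_\epsilon(\kappa+h(\epsilon)+\zeta e_1)
$$
keeps the prescribed roots nondegenerately. Let $\dot P$ be its $\epsilon$-derivative at $0$. Then $\mathcal J\dot P=0$, and so
$$
\dot P^{(T-2)}(\zeta_*)=\Lambda\dot P=\Lambda R_q\ne0. \tag{11}
$$

Suppose that $P_\epsilon$ had a $T$-fold root near $\zeta_*$ along a sequence $\epsilon\to0$. That root would be the simple zero of $P_\epsilon^{(T-1)}$, which is $\zeta_*+O(\epsilon)$. This would give $P^{(T-2)}_\epsilon(\zeta_*)=O(\epsilon^2)$, contrary to (11). Hence $\zeta_*$ splits for small $\epsilon>0$.

The degree has increased by $T_{N+2\ell}-T_N=\ell q$, so it remains to check the new roots. After rescaling $\zeta$ by $\epsilon^{-1/q}$, a multiple of $P_\epsilon$ tends to
$$
Y(\zeta)=\Theta_{N+2\ell}(\zeta e_1+e_q).
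$$
This polynomial has $\ell q$ nonzero roots, and Wu and Zhang [22] proved that they are simple. We recall their argument in the present case.

Put $\Pi(s)=\prod_{i=1}^{N+2\ell}(s-2i+1)$. Lagrange interpolation in the exponents of the monomials in the Wronskian gives $Y=c\,\zeta^{T_{N+2\ell}}\det(1+\zeta^{-q}C)$, where
$$
C_{ij}=-\frac{(i+q)!\,\Pi(i)}{i!\,\Pi'(i+q)}\cdot\frac1{q+j-i},\qquad i,j\in\{0,2,\dots,2\ell-2\}.
$$
The first factor has constant sign. By Cauchy's determinant formula, the minors of $C$ of each given order are nonzero and have a common sign. Such a matrix has simple nonzero eigenvalues, by the Gantmacher–Krein theorem [23].

The new roots of $P_\epsilon$ are therefore simple for small $\epsilon>0$. The sum of $(\text{multiplicity}-1)$ over the unprescribed roots has strictly decreased. Finitely many repetitions prove Theorem 1. ∎

### C. Patterns with several scales

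The mutual distances in Theorem 3 may have very different sizes. We handle this by nesting Theorem 1. At each scale we correct the large parameters so that the multiple roots survive, as Lin and Ling [5] did in their examples.

Points and scales now depend on an index $r\to\infty$, which we suppress. We write $F\Rightarrow G$ if nonzero constant multiples of the polynomials $F$ converge coefficientwise to $G$. The constants are independent of the parameter $w$ below, and the convergence is uniform in $w$.

**Proposition 1.** *Let $z_1,\dots,z_m$ satisfy $z_{j'}=-\bar z_j$ for a fixed involution, and fix orders $K_j=K_{j'}$. Let $\Delta$ be the least mutual distance, with $\Delta=\infty$ if $m=1$, and let $1\le B=o(\Delta)$. Let $\Omega$ be a ball about $0$ in $\prod_j\mathbb C^{K_j}$, and put $(\iota w)_j=-\bar w_{j'}$.*

*Along a subsequence, there are a fixed $N$ and holomorphic maps $\alpha:\Omega\to\mathbb C^N$ with $\alpha(\iota w)=-\overline{\alpha(w)}$, such that*
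$$
F(w,z;y)=\Theta_N(\alpha(w)+\xi(z)+y)
$$
*has the following properties.*

*(i) $F(w,z_j;B\circ y)\Rightarrow\Theta_{K_j}(w_j+y)$ for every $j$.*

*(ii) Let $z$ be a sequence of points with $|z-z_j|/B\to\infty$ for all $j$. Along a further subsequence, there are scales $D\to\infty$ and a polynomial $G$, independent of $w$, with $F(w,z;D\circ y)\Rightarrow G(y)$. Either $G(0)\ne0$, or else $\partial_{y_1}G(0)\ne0$ and the quantity $X(w)=(F/\partial_{y_1}F)(w,z;0)$ satisfies*
$$
\Big|\frac{\partial X}{\partial w_{j,\nu}}\Big|\le C\,\Delta\,(B/\Delta)^\nu \tag{12}
$$
*with $C$ independent of $r$ and $w$.*

*Proof.* We use induction on $m$.

For $m=1$, take $N=K_1$ and $\alpha=B\circ w_1-\xi(z_1)$. Homogeneity gives (i). In (ii), take $D=|z-z_1|$. Along a subsequence, $G=\Theta_N(\zeta e_1+y)$ with $|\zeta|=1$, so $G(0)\ne0$.

Let $m\ge2$ and put $A=\Delta$. Pass to a subsequence on which all the ratios $|z_i-z_j|/A$ converge in $[1,\infty]$. Group the points at mutual distance $O(A)$ into clusters $v$, with centroids $z_v$. There are fewer than $m$ clusters, and the least distance $\tilde\Delta$ between centroids satisfies $A=o(\tilde\Delta)$. We may assume that
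$$
(z_j-z_v)/A\to\zeta_j\qquad(j\in v).
$$
These limits are distinct within each cluster.

Apply Theorem 1 to each datum $(\zeta_j,K_j)_{j\in v}$, obtaining $N_v,\kappa_v,E_v$. Make the choices so that $\kappa_{v'}=-\bar\kappa_v$ and $E_{v'}=\bar E_v$. Then apply the induction hypothesis to the centroids, with orders $N_v$, scale $A$, and a ball containing $\kappa=(\kappa_v)$. It gives $N$, $\tilde\alpha$ and $\tilde F$ with
$$
\tilde F(\kappa+h,z_v;A\circ y)\Rightarrow\Theta_{N_v}(\kappa_v+h_v+y) \tag{13}
$$
for small $h\in\bigoplus_vE_v$.

For $j\in v$, substitute $y=(\zeta_j+\zeta)e_1+s_j$ in (13), with $s_j\in\mathbb C^N$. The resulting families are triangular. Lemma 4 gives $h=H_r(s)$, for which they vanish at $\zeta=0$ to order exactly $T_{K_j}$. Define
$$
s_j(w)=A^{-1}\circ\big(\xi(z_j-z_v)-B\circ w_j\big)-\zeta_je_1,\qquad \alpha(w)=\tilde\alpha\big(\kappa+H_r(s(w))\big).
$$
The map $\alpha$ has the required symmetry. Both $s(w)$ and $h=H_r(s(w))$ tend to zero uniformly in $w$. Since $H_r$ is bounded on a fixed ball, Cauchy's estimates give
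$$
|\partial h/\partial w_{j,\nu}|\le C(B/A)^\nu. \tag{14}
$$

Put $\eta_j=\alpha(w)+\xi(z_j)-B\circ w_j$. By construction and Lemma 3(b), the lowest-weight part of $\Theta_N(\eta_j+y)$ is a multiple of $\Theta_{K_j}$. By (13),
$$
\Theta_N(\eta_j+A\circ y)\Rightarrow\Theta_{N_v}(\kappa_v+\zeta_je_1+y),
$$
and the limit has a nonzero lowest-weight part of the same form. Consequently, for $D=o(A)$,
$$
\Theta_N(\eta_j+D\circ y)=c\,\gamma(w)\big[\Theta_{K_j}(y)+O(D/A)\big], \tag{15}
$$
where $c\neq0$ is independent of $w$ and $\gamma(w)\to1$ uniformly. Taking $D=B$ and replacing $y$ by $w_j+y$ proves (i).

For (ii), one of three cases holds along a subsequence.

*Outer region: $|z-z_v|/A\to\infty$ for all $v$.* Use the induction hypothesis. If its second alternative holds, it gives $|\partial X/\partial h|\le CA$, since $\tilde\Delta(A/\tilde\Delta)^\nu\le A$. Together with (14), this proves (12).

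*Middle region: $(z-z_v)/A\to\zeta$, where $\zeta\ne\zeta_j$ for all $j\in v$.* Take $D=A$, so that $G=\Theta_{N_v}(\kappa_v+\zeta e_1+y)$. If $G(0)=0$, the root is simple by Theorem 1. By (13), $X/A$ is then a bounded holomorphic function of $h$ on a fixed neighborhood of $0$. Cauchy's estimates and (14) prove (12).

*Inner region: $(z-z_v)/A\to\zeta_j$ for some $j\in v$.* Take $D=|z-z_j|$, so that $B=o(D)$ and $D=o(A)$. By (15), along a subsequence $G=\Theta_{K_j}(\zeta e_1+y)$ with $|\zeta|=1$. Thus $G(0)\ne0$. ∎

Undoing the scaling in (ii), we find that $F(w,z;y)$ is a nonzero multiple of
$$
1+O(D^{-1})\qquad\text{or}\qquad X(w)+y_1+O(D^{-1}). \tag{16}
$$
In the second case, the error contains only monomials of weight at least two.

### D. Proof of Theorem 2

(a) By fact 3 in Step 2, the polynomials $\Theta_K(\kappa+y)$ with $K\le N$ form a compact set modulo scalars. Extract convergent subsequences of $\Theta_N(\alpha+\xi(z_r)+y)$ and $\Theta_M(\beta+\xi(z_r)+y)$ modulo scalars. Formula (4) gives the local limit.

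Under the additional hypothesis, let $T$ be the multiplicity of $\zeta_0$. In $\Theta_N(\alpha+\xi(z_r)+y)$, the coefficient of $y_1^T$ has exact order $A^{T_N-T}$. The coefficients of all monomials of higher weight are $o(A^{T_N-T})$. The limit therefore has no terms of weight above $T$, so $T_K\le T$. If $\zeta_0=\infty$, the same argument with scale $|z_r|$ gives $K=0$.

(b) Apply Proposition 1 with $z_j=A\zeta_j$ and $B=1$. Do this once with orders $K_j$ and $w_j=\alpha_j$, and once with orders $L_j$ and $w_j=\beta_j$. The two resulting vectors $\alpha,\beta$ are imaginary, so they define a solution of (1).

Only one induction step is needed here, with a single cluster. We may center it at $0$ and use the scale $A$. Then (13) is an identity and $H_r$ does not depend on $r$, so the construction works for all large $A$. Equations (15), with $D=1$, and (4) give (6). Equation (16) gives the statement about the other local limits. ∎

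### E. Proof of Theorem 3

If the theorem failed, there would be sets $\Sigma_r$ with at most $m$ points and separation at least $r$ that admit no solution of the stated kind with $N\le r$. It therefore suffices to construct solutions of one fixed order along a subsequence.

Write $\Sigma\cup\Sigma'=\{z_j\}$. We may assume that the number of points, the mirror involution, and the set of indices belonging to $\Sigma$ do not depend on $r$.

Apply Proposition 1 with all $K_j=2$, with $B=1$, and with a large ball $\Omega$. Take the solution of type $(N,N)$ with parameters $\alpha(w^+)$ and $\alpha(w^-)$, where
$$
w_j^\pm=(p_j,\ c_j\pm d_j),\qquad \iota w^\pm=w^\pm .
$$
Both parameter vectors are imaginary. By (i) and (4), a positive multiple $\hat\sigma_{n,j}(z)$ of $\sigma_n(z_j+z)$ converges to the corresponding polynomial of Section IV A with parameters $(p_j,c_j,d_j)$. Since $F$ is holomorphic in $w$, the convergence includes derivatives with respect to the parameters.

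**Choice of parameters.** From each mirror pair choose a representative $z_j\in\Sigma$. Call it *two-sided* if $z_j'\in\Sigma$, and *one-sided* otherwise. Points on the axis $x=0$ are two-sided. Take as base point
$$
p_j=c_j=0,\qquad d_j=d_j^0=\begin{cases}\mathrm i/8&\text{(two-sided)},\\ 1/8&\text{(one-sided)}.\end{cases}
$$
At $z=0$, impose
$$
\hat\sigma_{0,j}=0,\qquad \nabla\mathrm{Re}\,\hat\sigma_{0,j}=0,\qquad\text{and, if one-sided,}\quad\partial_x\mathrm{Im}\,\hat\sigma_{0,j}=0, \tag{17}
$$
where $\nabla=\partial_{\mathrm{Re}z}+\mathrm i\partial_{\mathrm{Im}z}$.

The limiting equations decouple in $j$ and hold at the base point. By (7), their linearizations are, respectively,
$$
-2\,\mathrm{Re}\big(\overline{d^0}\,\delta d\big)-2\mathrm i\,\mathrm{Im}\big(\overline{d^0}\,c\big),\qquad \frac p4+\frac12\mathrm{Re}\,c+\frac{3\mathrm i}2\mathrm{Im}\,c,\qquad \frac12\mathrm{Im}\,\delta d,
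$$
with $\delta d=d-d^0$.

Off the axis, this real-linear map is onto in both cases. On the axis, $p,c,d$ are imaginary. There the equations $\mathrm{Im}\,\hat\sigma_{0,j}=0$ and $\partial_x\mathrm{Re}\,\hat\sigma_{0,j}=0$ hold identically by (5), and the linearization of the other two is onto. The implicit function theorem therefore solves (17) for large $r$, with $w^\pm$ tending to the base point.

**Behavior near the prescribed points.** By (17), $\mathrm{Re}\,\hat\sigma_{0,j}$ has no constant or linear term. Its coefficients converge to those of the base profile. Hence (8) gives
$$
\mathrm{Re}\,\hat\sigma_{0,j}(z)\ge|z|^2/16 \tag{18}
$$
on any fixed disc, for large $r$. It also gives $\hat\sigma_{1,j}(0)\ne0$, so $u$ blows up at $z_j$.

In the two-sided case, $\hat\sigma_{-1,j}(0)\neq0$ as well. By (5), $u$ then blows up at $z_j'$ too.

In the one-sided case, (17) gives $\partial_x\hat\sigma_{0,j}(0)=0$. By (18),
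$$
(\partial_x\hat\sigma_{0,j})^2=O(|z|^2)=O(|\hat\sigma_{0,j}|).
$$
Identity (3) now shows that $\sigma_{-1}/\sigma_0$ is bounded near $z_j$. By (5), $u$ is bounded near $z_j'$.

For the rates, let $L$ be the linear part of $\mathrm{Im}\,\hat\sigma_{0,j}$. Near $0$, the modulus $|\hat\sigma_{0,j}|$ is comparable to $|z|^2+|L(z)|$. By (7), $\partial_xL\ne0$ in the two-sided case, which gives the exponent $-2$. In the one-sided case, $L$ is a nonzero multiple of the time variable, which gives the exponent $-1$.

**Absence of other singularities.** Suppose that, for infinitely many $r$, $\sigma_0$ has a zero $z\notin\Sigma\cup\Sigma'$. By (18) and (5), its distance from all the $z_j$ tends to infinity. We may therefore use (16).

In the first case of (16), formula (4) shows that $\sigma_0(z)$ is a nonzero multiple of $1+o(1)$. This is a contradiction.

In the second case, put $X^\pm=X(w^\pm)$. By the orthogonality of monomials, $\sigma_0(z)$ is a nonzero multiple of
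$$
X^+\overline{X^-}+\frac14+O(D^{-2}). \tag{19}
$$
The vectors $w^+$ and $w^-$ differ only in coordinates of weight three. Hence (12) gives $X^+-X^-=O(\Delta^{-2})$, and
$$
\mathrm{Re}\big(X^+\overline{X^-}\big)\ge-\tfrac14|X^+-X^-|^2\longrightarrow0 .
$$
So (19) has positive real part for large $r$, which is again a contradiction.

Thus the zero set of $\sigma_0$ is exactly $\Sigma\cup\Sigma'$, and the blow-up set is exactly $\Sigma$. ∎

## VI. Conclusions

The multiple roots of Adler–Moser polynomials can be placed freely, with any triangular multiplicities, and they can be deformed independently. As a result, the rational solutions of the nonlocal NLS equation contain every mirror-symmetric arrangement of rogue wave profiles. Their blow-up sets include all well-separated finite sets on the unit background, and all finite sets once the background is large enough.

The proofs do not give explicit values for $R_m$ and $N_m$. They also leave open whether arbitrarily close points can always be prescribed while the background amplitude stays fixed.
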